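\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bdry}{\partial}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\slope}{\operatorname{slope}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Cabling, positivity and transverse simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every nontrivial positive knot, and every nontrivial fibered strongly quasipositive knot, has infinitely many cables that are not transversely simple. For positive knots the cabling slopes form an explicit set which depends only on the genus and cannot be enlarged. These cables have transverse representatives that do not destabilize although their self-linking number is not maximal. They come from non-thickenable solid tori, which we construct in all of these knot types. In particular, none of these knot types is uniformly thick.
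\end{abstract}

\maketitle

\section{Introduction}

A knot type is \emph{transversely simple} if the self-linking number classifies its transverse representatives in the tight contact sphere $(S^3,\xi_{std})$. Etnyre and Honda \cite{EH2} discovered that cabling can destroy this property: it fails for the $(2,3)$-cable of the positive trefoil. The cause is a solid torus around the trefoil which cannot be thickened. Etnyre, LaFountain and Tosun \cite{ELaT} then classified the Legendrian and transverse cables of all positive torus knots, and LaFountain \cite{La} found non-simple cables of all iterated torus knots with positive cablings. These arguments use the Seifert fibered pieces of the knot exterior. For general knots, Chakraborty, Etnyre and Min \cite{CEM} showed that sufficiently positive cables are transversely simple exactly when the companion is. Under a further hypothesis they reduced the study of the other cables to that of the solid tori around the companion, which are rarely known.

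The goal of this paper is to show that the phenomenon found by Etnyre and Honda follows from positivity and needs no Seifert fibration. It occurs for all nontrivial positive knots, whether or not they are hyperbolic or fibered, and for all nontrivial fibered knots whose open book supports $\xi_{std}$.

We assume familiarity with convex surface theory as in \cite{EH1,H1}. Knots are oriented, and contact structures are positive and cooriented. Throughout, $\K$ is a nontrivial knot type in $S^3$ of genus $g$, with meridian $\mu$ and Seifert longitude $\lambda$, and
\[ m=2g-1. \]
A curve in the class $p\mu+q\lambda$ has \emph{slope} $p/q$, and its knot type is the cable $\K_{(p,q)}$. Cables are thus indexed as in \cite{EH2}, but our dividing slopes are the reciprocals of those used there.

\subsection{Non-simple cables}
Let $k\geq 2$ be prime to $m$, and put $e_k=m/k$. Let $e_k^-$ and $e_k^+$ be the smallest and largest rational numbers joined to $e_k$ by an edge of the Farey tessellation, and set
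\[ J_k=(e_k^-,e_k^+). \]
Recall that a knot is \emph{positive} if it has a diagram with only positive crossings.

\begin{thm}\label{thm:positive}
Let $\K$ be a nontrivial positive knot, let $k\geq2$ be prime to $m$, and let $p/q\in J_k$. Then $\K_{(p,q)}$ is not transversely simple. More precisely, put $\delta=\max(0,kp-mq)$.
\begin{enumerate}
\item The maximal self-linking number of $\K_{(p,q)}$ is $pq-p+mq$. There is a transverse representative which does not destabilize and has the strictly smaller self-linking number $pq+p-mq-2\delta$.
\item If $p/q>e_k$, there is a Legendrian representative which does not destabilize and has $\tb=pq-\delta<\overline{\tb}(\K_{(p,q)})$.
\end{enumerate}
\end{thm}

For the trefoil, $k=2$ and $p/q=2/3$, these are the transverse knot with $\slk=3$ and the Legendrian knot with $\tb=5$ of \cite{EH2}. The set of slopes is optimal in every genus. Indeed, by \cite{ELaT}, the cables of the $(2,2g+1)$-torus knot with slope outside $\bigcup_k J_k$ are transversely simple.

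By Hedden \cite{He}, the open book of a fibered knot supports $\xi_{std}$ if and only if the knot is strongly quasipositive. This class contains all knots with a positive L-space surgery \cite{He,Ni}, and the iterated torus knots with positive cablings.

\begin{thm}\label{thm:fibered}
Let $\K$ be a nontrivial fibered strongly quasipositive knot. Then the conclusions of Theorem~\ref{thm:positive} hold for all sufficiently large $k$ prime to $m$ and all $p/q\in J_k$.
\end{thm}

Neither theorem requires a classification of the Legendrian representatives of $\K$. On the other hand, unlike \cite{EH2,ELaT}, we do not classify all representatives of the cables.

\subsection{Failure of uniform thickness}
A solid torus with convex boundary is \emph{non-thickenable} if every larger concentric solid torus with convex boundary has the same dividing slope. A knot type has the \emph{uniform thickness property} (UTP) of \cite{EH2} if every solid torus representing it can be enlarged to a standard neighborhood of a Legendrian representative with maximal $\tb$.

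\begin{thm}\label{thm:nonthick}
Let $\K$ and $k$ be as in Theorem~\ref{thm:positive} or Theorem~\ref{thm:fibered}. Then $\K$ is represented by a non-thickenable solid torus with two dividing curves of slope $m/k$. In particular, $\K$ does not satisfy the {\rm UTP}.
\end{thm}

Etnyre, Li and Tosun \cite{ELiT} conjectured that a fibered knot has non-thickenable tori in a contact structure exactly when it supports that structure. They constructed such tori for open books of genus one or with trivial monodromy. Theorem~\ref{thm:nonthick} proves the ``if'' direction for all nontrivial knots in $(S^3,\xi_{std})$, where it was known for iterated torus knots. They also ask about non-fibered knots. To our knowledge, the theorem gives the first non-thickenable tori of non-integral slope in $(S^3,\xi_{std})$ whose cores are non-fibered, and the first whose cores are hyperbolic.

The theorem conflicts with one case of a statement in the preprint \cite{CEMR}, namely that the twist knots denoted there by $K_n$, $n\leq-4$, are uniformly thick. For even $n$ these are positive knots. Remark~\ref{rmk:twist} sketches a separate check of this case.

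The idea of the proof is to find one contact structure on the knot exterior which extends to the tight sphere in two ways, by solid tori of opposite signs. We call this a \emph{symmetric pair}. The Bennequin inequality forces any thickening to have the sign of the solid torus, so no thickening can exist. Symmetric pairs are produced by twisting the contact planes along a Seifert surface whose characteristic foliation is nonsingular.

Several ingredients are borrowed. The twisting is an analogue of the insertion of Giroux torsion; for the trefoil, compare the torus bundles in \cite{GV}. Lemma~\ref{lem:trapped} adapts Ghiggini's use of conjugate Stein structures \cite{Gh}. Lemma~\ref{lem:interp} is Giroux's uniqueness argument for open books \cite{Gi3}. The state traversal in Section~\ref{sec:nts} follows \cite[\S6]{EH2} and \cite{ELaT}.

Section~\ref{sec:pairs} derives non-thickenability from a symmetric pair. Such pairs are constructed for fibered knots in Section~\ref{sec:fibered} and for positive knots in Section~\ref{sec:positive}, which proves Theorem~\ref{thm:nonthick}. Theorems~\ref{thm:positive} and~\ref{thm:fibered} are proved in Section~\ref{sec:nts}.

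\section{Preliminaries}

\subsection{Slopes and solid tori}
We identify a slope $p/q$ with the primitive class $p\mu+q\lambda$, $q>0$, and use the pairing
\[ (p'\mu+q'\lambda)\bullet(p\mu+q\lambda)=q'p-p'q. \]
Thus $v\bullet w>0$ if and only if $v<w$. Sums and multiples inside this pairing are taken in homology. We write $f=m\mu+\lambda$.

All tight contact structures on $S^3$ are isotopic \cite{El2}. Unless we say otherwise, solid tori lie in a tight $S^3$, represent $\K$ and have convex boundary, and inclusions between them are concentric. We do not distinguish convex tori which are isotopic through convex tori. The \emph{slope} of a solid torus is that of its dividing curves, and the solid torus is \emph{minimal} if there are two of them. We use the following standard facts from \cite{Gi1,H1,H4,EH1}.

\begin{enumerate}
\item[(F1)] If $N'\subset N$, then $\slope(N')\leq\slope(N)<\infty$ and $N\setminus N'$ is minimally twisting. Every rational $v\leq\slope(N)$ is the slope of a minimal solid torus in $N$. It can be chosen to contain any given minimal $N'\subset N$ of slope at most $v$.
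\item[(F2)] The layer between two minimal solid tori is an invariant product or a union of basic slices, each of which has a sign. A minimal solid torus is determined, as a contact manifold, by the signs along the shortest Farey path. It is universally tight if and only if they agree. If a minimally twisting layer is a union of basic slices of one sign, then it is universally tight and every boundary-parallel basic slice in it has that sign.
\item[(F3)] If a bypass changes the slope of a convex torus, then both tori have two dividing curves and the two slopes are Farey neighbors.
\item[(F4)] A Legendrian representative of $\K_{(p,q)}$ with $\tb\leq pq$ lies on the boundary of a solid torus representing $\K$. An essential Legendrian curve on a convex torus is obtained from a ruling curve or a Legendrian divide by zero or more stabilizations. Each of its own stabilizations can be placed on that torus.
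\end{enumerate}
The last fact combines uniqueness of the cabling annulus with isotopy discretization \cite{H3}, as in \cite[\S6]{EH2}.
\begin{enumerate}
\item[(F5)] Let $q\geq2$, and let $L$ be a Legendrian knot with $\tb<pq$ which is a curve of slope $p/q$ on both $\bdry N$ and $\bdry N'$. Then there are solid tori $N=N_0,\dots,N_l=N'$ with $L\subset\bdry N_i$, each obtained from the previous one by attaching a bypass from the outside or from the inside.
\end{enumerate}

\subsection{Computations of $\tb$ and $r$}
The positive and negative transverse push-offs of a Legendrian knot have self-linking numbers $\tb-r$ and $\tb+r$. Two Legendrian knots have isotopic positive push-offs if and only if they have a common negative stabilization. A positive stabilization $S_+$ stabilizes the positive push-off. See \cite{EH1}.

Let $\Sigma=\bdry N$ be in standard form, with $2d$ dividing curves of slope $v$. The ruling direction is a nowhere zero section of $\xi|_\Sigma$. Its winding relative to a global trivialization of $\xi$ defines a homomorphism $r_\Sigma\colon H_1(\Sigma)\to\Z$, independent of the ruling slope \cite{EH1,H1}. A ruling curve or Legendrian divide of slope $c=p/q$ has
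\begin{equation}\label{eq:tbr}
\tb=pq-d\,|v\bullet c|,\qquad r=r_\Sigma(c).
\end{equation}
Consider a basic slice with inner boundary $\Sigma$ of slope $v$ and outer boundary $\Sigma'$ of slope $w$. Its sign $\sigma=\pm$ is defined by its relative Euler class:
\begin{equation}\label{eq:sign}
r_{\Sigma'}(c)-r_\Sigma(c)=\sigma\,(w-v)\bullet c\qquad\text{for all }c.
\end{equation}

We say that a minimal solid torus $N$ of slope $v\geq0$ has \emph{type} $\sigma$ if
\[ r_{\bdry N}(c)=\sigma\,(v-f)\bullet c\qquad\text{for all }c. \]
Reversing the coorientation exchanges the two types. By (F4) and \eqref{eq:tbr}, a Legendrian curve $L$ of slope $c=p/q$ on the boundary of a minimal solid torus of type $+$ satisfies
\begin{equation}\label{eq:bound}
\tb(L)-r(L)\leq pq+p-mq-2\max(0,v\bullet c).
\end{equation}

The next lemma is related to the universal tightness theorem of \cite{ELiT}, but it needs only the Bennequin inequality.

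\begin{lemma}\label{lem:type}
Let $N'\subset N$ be minimal, of slopes $0\leq v'\leq v$. Assume that either
\begin{enumerate}
\item $N'$ has type $\sigma$, or
\item $N$ has type $\sigma$, $v\notin\Z$ and $v'\geq\lfloor v\rfloor$.
\end{enumerate}
Then both solid tori have type $\sigma$, and all basic slices of $N\setminus N'$ have sign $\sigma$. In case {\rm(2)}, $N$ is universally tight.
\end{lemma}

\begin{proof}
We may take $\sigma=+$.

(1) By induction and \eqref{eq:sign}, it suffices to rule out that $N\setminus N'$ is a single negative basic slice. Suppose it is, and write $v=p/q$, so that $p,q>0$. A Legendrian divide on $\bdry N$ has $\tb=pq$ and
\[ r=(v'-f)\bullet v-(v-v')\bullet v=2+mq-p. \]
This knot bounds a surface made of $q$ minimal genus Seifert surfaces for $\K$, $p$ meridional disks and $pq$ bands. The Bennequin inequality \cite{Be} gives $\tb+r\leq pq+mq-p$, a contradiction.

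(2) Choose a minimal $N_0\subset N'$ of slope $\lfloor v\rfloor$; then $r_{\bdry N_0}(\mu)=0$. Factor $N\setminus N_0$ into basic slices of signs $\sigma_i$ along the shortest increasing Farey path from $\lfloor v\rfloor$ to $v$. The denominators along this path satisfy $1=q_0<\dots<q_l$. By \eqref{eq:sign},
\[ q_l-1=r_{\bdry N}(\mu)=\sum_i\sigma_i(q_i-q_{i-1}). \]
Hence every $\sigma_i$ is $+$, and the assertions follow from (F2) and \eqref{eq:sign}.
\end{proof}

\subsection{Tori with many dividing curves}
A solid torus which is not minimal may contain several minimal ones of the same slope. We need to compare them.

\begin{lemma}\label{lem:many}
Let $N$ have non-integral slope $v>0$. Let $N',N''\subset N$ be minimal of slope $v$, with $N'$ of type $+$. Then there are an integer $d_0\geq1$ and a contactomorphism $\Phi$ of $S^3$, smoothly isotopic to the identity, with the following properties.
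\begin{enumerate}
\item For each $a<v$ there are minimal solid tori $U',U,U''$, with slopes in $(a,v)$, such that $N'\supset U'\subset U\supset U''\subset\Phi(N'')$.
\item Every Legendrian curve $L\subset\bdry N$ of slope $c=p/q$ satisfies
\[ \tb(L)-r(L)\leq pq+p-mq-2d_0\max(0,v\bullet c). \]
\item If $d_0=1$, then $\bdry\Phi(N'')$ is isotopic to $\bdry N'$ through convex tori.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bdry N$ have $2d$ dividing curves and meridional rulings, and let $h\geq2$ be the denominator of $v$. Let $S^1$ act on $N$ with regular orbits of slope $v$, preserving the boundary foliation. The quotient is a disk $D$ with a cone point $o$ of order $h$. The $h$-fold cover of $N$ is $\widetilde D\times S^1$, where $\widetilde D$ is a meridional disk.

An invariant contact structure has a dividing set $\Gamma\subset D\setminus\{o\}$, the image of its Legendrian orbits. We use two facts about such structures.
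\begin{itemize}
\item With the boundary conditions fixed, $\Gamma$ can be prescribed, and its isotopy class determines the structure up to isotopy \cite{Lu}. The proof applies $\Z/h$-equivariantly to $\widetilde D\times S^1$.
\item An invariant structure on $\widetilde D\times S^1$ whose dividing set consists of arcs is universally tight. Two such structures are isotopic rel boundary only if their dividing sets are isotopic \cite[\S4]{Gi2}, \cite[\S4]{H2}.
\end{itemize}
The invariant structures for which $\Gamma$ is a single arc have $r(\mu)=\pm(h-1)$, according to the sign of the region containing $o$. They are therefore the two universally tight minimal solid tori of slope $v$.

By Lemma~\ref{lem:type}, $N'$ is one of these. The nonrotative layer $N\setminus N'$ is also isotopic to an invariant one. Its dividing set consists of two arcs crossing the base annulus and $d-1$ arcs with both ends on the outer boundary \cite[\S5]{H1}. So the structure on $N$ is isotopic rel boundary to an invariant one whose dividing set $\Gamma$ consists of $d$ arcs. Under this isotopy $N'$ becomes the preimage of a disk $D'\ni o$ meeting $\Gamma$ in one arc.

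In particular $N$ is universally tight, and hence so is $N''$. The same argument then gives a second description, with a dividing set $\Gamma''$ and a disk $D''$. The lifts of $\Gamma$ and $\Gamma''$ to $\widetilde D$ are isotopic. Since $h\geq2$, an arc in $D\setminus\{o\}$ is determined by the endpoints of its lifts, so $\Gamma''$ is isotopic to $\Gamma$. We may therefore take the two invariant structures to be equal. Comparing the two isotopies gives $\Phi$, supported in $N$, such that $\Phi(N'')$ is the preimage of $D''$.

(1) Let $R$ be the component of $D\setminus\Gamma$ containing $o$. Over $R$ the contact structure is a connection whose curvature is an area form. This form has a double pole along $\Gamma$, so $D'\cap R$ and $D''\cap R$ have infinite area. The preimage of a disk about $o$ in $R$ has linearly foliated boundary, and the slope increases to $v$ as the area tends to infinity. Choose such disks in $D'\cap R$ and in $D''\cap R$, and a third in $R$ containing both, all with rational slopes greater than $a$. Perturbing the three boundary tori gives $U'$, $U''$ and $U$.

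(2) Let $d_0$ be the number of arcs of $\Gamma$ separated from $o$ by an even number of other arcs. Each region other than $R$ lies just beyond one arc, as seen from $o$, and lifts to $h$ regions of $\widetilde D$. The region $R$ lifts to one. Counting regions with signs gives
\[ r_{\bdry N}(\mu)=\pm\bigl(h(2d_0-d)-1\bigr). \]
The same count gives $\pm(h-1)$ for $N'$, so the sign is $+$. Also $r_{\bdry N}(v)=r_{\bdry N'}(v)$, because both are the winding of an invariant section of $\xi$ along a regular orbit. Thus
\[ r_{\bdry N}(c)=\bigl((2d_0-d)v-f\bigr)\bullet c. \]
By \eqref{eq:tbr}, a ruling curve or divide has $\tb-r=pq+f\bullet c-2d_0(v\bullet c)$ if $v\leq c$. It has $\tb-r=pq+f\bullet c-2(d-d_0)|v\bullet c|$ if $v>c$. Now use (F4) and $f\bullet c=p-mq$.

(3) If $d_0=1$, only one arc of $\Gamma$ is adjacent to $R$, and both $D'$ and $D''$ meet that arc. They are then isotopic through disks which contain $o$ and meet $\Gamma$ transversely in one arc. The preimages of the boundary circles are convex.
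\end{proof}

\section{From symmetric pairs to non-thickenability}\label{sec:pairs}

Fix $k\geq2$ prime to $m$, and write $e=e_k$, $e^\pm=e_k^\pm$ and $n=\lfloor e\rfloor$. Note that $0\leq n\leq e^-<e^+\leq n+1\leq m$.

\begin{defn}
A \emph{symmetric pair} of slope $e$ consists of a solid torus $N$ representing $\K$ and two tight contact structures $\xi^+,\xi^-$ on $S^3$ such that:
\begin{enumerate}
\item $\xi^+$ and $\xi^-$ agree, with their coorientations, on the exterior $X$ of $N$;
\item in $\xi^\sigma$, the solid torus $N$ is minimal, of slope $e$ and of type $\sigma$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:pair}
The solid torus of a symmetric pair is non-thickenable in both $\xi^+$ and $\xi^-$.
\end{thm}

\begin{proof}
Otherwise $X$ contains a basic slice with inner boundary $\bdry N$. Its sign depends only on the contact structure on $X$. By Lemma~\ref{lem:type}(1) in $\xi^+$ the sign is $+$, and by the same lemma in $\xi^-$ it is $-$.
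\end{proof}

We also need to control thickening after $N$ has been made somewhat thinner. Put
\[ a=e^-\quad\text{if }m>1,\qquad a=\tfrac1{k+1}\quad\text{if }m=1. \]
Then $a$ is a Farey neighbor of $e$ and $n\leq a<e$. Consider finite sequences of minimal solid tori in $(S^3,\xi^\sigma)$ which start with $N$ and have all their slopes in $(a,n+1)$. We require that each term contains the previous one, is contained in it, or is its image under a coorientation-preserving contactomorphism smoothly isotopic to the identity. The terms of such sequences are called \emph{reachable}. By Lemma~\ref{lem:type} they have type $\sigma$.

\begin{lemma}\label{lem:trapped}
For at least one sign $\sigma$, no reachable solid torus in $(S^3,\xi^\sigma)$ is contained in a solid torus of slope at least $n+1$.
\end{lemma}

\begin{proof}
Let $M$ be the Dehn filling of $X$ of slope $a$. For $v\in(a,n+1]$, let $V(v,\sigma)$ be the tight solid torus with meridian $a$ and two dividing curves of slope $v$, all of whose basic slices have sign $\sigma$. Since $e$ is a Farey neighbor of $a$, we have $V(e,+)=V(e,-)$. Gluing this solid torus to $X$ gives a contact structure $\zeta$ on $M$ which does not depend on $\sigma$.

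Suppose the lemma fails. For each $\sigma$ we can then extend a sequence of reachable solid tori by a larger minimal solid torus of slope $n+1$. It has type $\sigma$ by Lemma~\ref{lem:type}(1).

We claim that for each term $N'$ of the extended sequence, of slope $v$, there is a diffeomorphism $\Psi$ of $S^3$, isotopic to the identity, such that $\Psi(N)=N'$ and
\[ (\Psi^*\xi^\sigma)|_X\cup V(v,\sigma)\ \text{ is isotopic to }\ \zeta. \]
This holds for $N$, and it is preserved by contactomorphisms. For nested terms of slopes $v'\leq v$, the layer between them is invariant or consists of basic slices of sign $\sigma$. Its union with $V(v',\sigma)$ is therefore $V(v,\sigma)$. So we may change $\Psi$ by an isotopy across the layer, and this changes the structure on $M$ by an isotopy. The claim follows by induction.

Apply the claim to the last term. In the tight structure $\Psi^*\xi^\sigma$, the solid torus $N$ is a standard neighborhood of a Legendrian knot $\Lambda^\sigma$ with
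\[ \tb(\Lambda^\sigma)=n+1,\qquad r(\Lambda^\sigma)=\sigma(m-n-1). \]
The structure $\zeta$ is the contact surgery on $\Lambda^\sigma$ which glues in $V(n+1,\sigma)$. The contact coefficient $a-n-1$ lies in $[-1,0)$.

By \cite{DGS}, this surgery is Legendrian surgery on a link $\Lambda_1^\sigma,\dots,\Lambda_l^\sigma$ in $N$. Here $\Lambda_1^\sigma=\Lambda^\sigma$, and each later component is a push-off of the previous one, possibly stabilized. The smooth framed link in $N$ depends only on the coefficient. The contact structure on the new solid torus is determined by the numbers of positive and negative stabilizations, and hence by the differences $r(\Lambda_{i+1}^\sigma)-r(\Lambda_i^\sigma)$.

We obtain two Stein structures on one smooth $4$-manifold with boundary $M$, both inducing $\zeta$ up to isotopy. Their first Chern classes take the values $r(\Lambda_i^\sigma)$ on the $2$-handles \cite{El1,Go}. By the theorem of Lisca and Mati\'c \cite{LM}, Stein structures on one $4$-manifold which induce isotopic contact structures have the same first Chern class. Hence $r(\Lambda_i^+)=r(\Lambda_i^-)$ for all $i$. It follows that $m=n+1$ and that $V(n+1,+)$ is isotopic to $V(n+1,-)$.

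Since $m>kn\geq2n$, the first conclusion forces $n=0$ and $m=1$. Then the meridian $a=1/(k+1)$ meets a curve of slope $1$ in $k$ points. The relative Euler classes of $V(1,+)$ and $V(1,-)$ thus take the opposite nonzero values $\pm(k-1)$ on the meridional disk. This contradicts the second conclusion.
\end{proof}

\section{Symmetric pairs for fibered knots}\label{sec:fibered}

\begin{thm}\label{thm:pairfib}
A nontrivial fibered strongly quasipositive knot has a symmetric pair of slope $m/k$ for all sufficiently large $k$ prime to $m$.
\end{thm}

We begin with a construction and two lemmas which apply to any $\K$. For now $N=D^2\times S^1$ is only a smooth solid torus, with exterior $X$. Use polar coordinates $(\rho,t)$ on $D^2$ and an angle $\varphi$ on $S^1$, so that the circles $t=\mathrm{const}$ on $\bdry N$ are Seifert longitudes. Call a contact form $\alpha$ on $X$ \emph{admissible} if $\alpha(\bdry_t)\geq0$ on $\bdry X$, and \emph{ruled} if $\alpha(\bdry_t)=0$ on $\bdry X$.

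If $\alpha(\bdry_t)>0$, the characteristic foliation of $\bdry X$ is $\ker(dt+F\,d\varphi)$ for a function $F$. Extend $F$ over the complement of the core of $N$, so that $\bdry F/\bdry\rho<0$ and $F=\rho^{-2}$ near the core. Then $\ker(dt+F\,d\varphi)$ extends to a contact structure on $N$. It is tight, since the coordinates $(F,t,\varphi)$ embed it in the standard $S^1\times S^2$.

Gluing gives a contact structure $\xi(\alpha)$ on $S^3$. For a general admissible form, first add a small $1$-form which is positive on $\bdry_t$. The choices form convex sets. By Gray stability, the isotopy class of $\xi(\alpha)$ is well defined and is constant along paths of admissible contact forms. If $\alpha$ is ruled, then both $\xi(\alpha)$ and $\xi(-\alpha)$ are defined.

Along $\bdry X$ a ruled form is $A\,d\varphi+B\,d\rho$. The contact condition gives $B\,\bdry_tA>0$ wherever $A=0$. Put $\psi=\arg(B+iA)$, and define the \emph{degree} of $\alpha$ to be the degree of $\psi$ on a meridian. If the degree is $k\geq1$, then $A$ has exactly $2k$ zeros on each meridian, all simple. So $\bdry X$ is a convex torus in standard form with meridional rulings. Convexity persists under the small perturbation above. By Giroux flexibility, $\xi(\alpha)$ therefore has a representative which equals $\ker\alpha$ on $X$ and is tight on $N$.

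\begin{lemma}\label{lem:ruled}
Let $\alpha$ be ruled, of degree $k\geq2$ prime to $m$. Suppose that $\alpha$ restricts to a nowhere zero form on a genus $g$ Seifert surface $S\subset X$ with $\bdry S=\{t=0\}$. If $\xi(\alpha)$ and $\xi(-\alpha)$ are tight, then $\K$ has a symmetric pair of slope $m/k$.
\end{lemma}

\begin{proof}
By the Poincar\'e--Hopf theorem, $\psi$ has degree $\chi(S)=-m$ on $\lambda$. The Legendrian divides form the set $\psi^{-1}\{0,\pi\}$. Hence they have slope $e=m/k$, and there are two of them.

We compute $r_{\bdry N}$ in $\xi(\alpha)$. The section $\bdry_t$ of $\ker\alpha$ along $\bdry S$ extends over $S$ as a section transverse to $S$. So $r_{\bdry N}(\lambda)=0$.

A meridional ruling has $\tb=-k$, and the perturbation of $\alpha$ turns it into its positive transverse push-off. This push-off bounds a disk $\varphi=\mathrm{const}$ with radial characteristic foliation, so its self-linking number is $-1$. Hence $r_{\bdry N}(\mu)=1-k$.

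As classes, $e-f=(k-1)\lambda$, so $N$ has type $-$ in $\xi(\alpha)$. The same holds in $\xi(-\alpha)$. Take $\xi^-=\xi(\alpha)$, and let $\xi^+$ be $\xi(-\alpha)$ with its coorientation reversed.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $\alpha_0,\alpha_1$ be admissible contact forms, and let $\tau$ be a closed $1$-form on $X$ with $\tau(\bdry_t)\geq0$ on $\bdry X$. Suppose that $\tau\wedge d\alpha_0\geq0$ and $\tau\wedge d\alpha_1=0$. Suppose also that $\alpha_0$ and $\alpha_1$ agree to first order wherever $\tau\wedge d\alpha_0=0$. Then $\xi(\alpha_0)$ and $\xi(\alpha_1)$ are isotopic.
\end{lemma}

\begin{proof}
For $\alpha_s=(1-s)\alpha_0+s\alpha_1$ and $C\geq0$,
\[ (\alpha_s+C\tau)\wedge d(\alpha_s+C\tau)=\alpha_s\wedge d\alpha_s+C(1-s)\,\tau\wedge d\alpha_0. \]
On the compact set $X\times[0,1]$, the first term is positive wherever the nonnegative form $(1-s)\,\tau\wedge d\alpha_0$ vanishes. So the sum is positive everywhere for large $C$. For $s=0$ and $s=1$ it is positive for every $C\geq0$. The piecewise linear path through $\alpha_0$, $\alpha_0+C\tau$, $\alpha_1+C\tau$ and $\alpha_1$ thus consists of admissible contact forms.
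\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairfib}]
Extend $t$ to the fibration $X\to\R/2\pi\Z$, with fiber $S$. The open book supports $\xi_{std}$ \cite{He}. Taking $N$ thin, its Thurston--Winkelnkemper form gives an admissible $\alpha_0$ on $X$ with $dt\wedge d\alpha_0>0$ and $\xi(\alpha_0)$ tight.

Since $H^2(X;\Z)=0$, the plane field tangent to the fibers is trivial. So $S$ has a framing whose homotopy class is fixed by the monodromy. Regular homotopy classes of immersions in the plane of a compact connected surface with nonempty boundary correspond bijectively to homotopy classes of framings \cite{Ph}. Hence some orientation-preserving immersion $S\to\mathbb C$ is regularly homotopic to its composition with the monodromy. The regular homotopy defines a map $H\colon X\to\mathbb C$ which restricts to an orientation-preserving immersion on each fiber.

Choose a vector field $Z$ on $X$ with $dt(Z)=1$ and $Z=\bdry_t$ on $\bdry X$. For an integer $j$, put
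\[ \omega=dH-dH(Z)\,dt,\qquad \beta_j=\re(e^{ijt}\omega). \]
Then $\beta_j(Z)=0$ and $dt\wedge d\beta_j=0$. Moreover
\[ \beta_j\wedge d\beta_j=j\,d(\re H)\wedge d(\im H)\wedge dt+O(1). \]
For large $j$, the form $\beta_j$ is therefore a ruled contact form, nowhere zero on the fibers. Its degree is $j$ plus a constant. Lemma~\ref{lem:interp}, with $\tau=dt$ and $\alpha_1=\pm\beta_j$, shows that $\xi(\beta_j)$ and $\xi(-\beta_j)$ are tight. Now apply Lemma~\ref{lem:ruled}.
\end{proof}

\section{Symmetric pairs for positive knots}\label{sec:positive}

\begin{thm}\label{thm:pairpos}
A nontrivial positive knot has a symmetric pair of slope $m/k$ for every $k\geq2$ prime to $m$.
\end{thm}

We need two lemmas. Let $S$ be a surface with Legendrian boundary $L$. At a singular point of the characteristic foliation on $L$, the tangent line of $L$ is an eigenline of the linearization. Let $\kappa$ be the corresponding eigenvalue divided by the trace.

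\begin{lemma}\label{lem:surface}
A positive knot has a Legendrian representative $L$ with $\tb(L)=m$ which bounds a genus $g$ Seifert surface $S$ such that:
\begin{enumerate}
\item the characteristic foliation has no singular point in the interior of $S$;
\item no leaf is contained in a compact subset of the interior of $S$;
\item $\kappa<1$ at every singular point on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $(\R^3,\ker(dz-y\,dx))$. By Tanaka \cite{Ta} (see \cite[Lemma~3.1]{HS}), there is a representative $L$ whose front has an oriented normal ruling with all crossings switched. Explicitly, the two strands at each crossing point in the same horizontal direction. The front is the union of the boundaries of planar disks $D_i$, each with two cusps and with corners at crossings. Any two disks are nested or have disjoint interiors, and two distinct disks have a corner at each crossing.

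Most of $S$ will consist of graphs $y=y_i(x,z)$ over the $D_i$. A graph is transverse to the Legendrian field $\bdry_y$, so it has no singular points. We first describe $S$ near cusps and crossings. We use local coordinate changes of the $xz$-plane which preserve vertical lines and the directions of both axes. They lift to contactomorphisms which preserve the direction of $\bdry_y$.

\emph{Cusps.} Locally $L$ is $x=\pm y^2$, $z=\pm\frac23y^3$. Use the surface $z=\frac23xy$, $\pm x\geq y^2$, which is a graph away from the cusp. The contact form restricts to $\frac23x\,dy-\frac13y\,dx$. The only singular point is the cusp, where $\kappa=\frac13$.

\emph{Crossings.} In a rectangle $Q=[-4,4]\times[-3,3]$ the front is $z=\pm u(x)$. Here $u$ is odd and nondecreasing, $u(x)=x$ near $0$, and $u(x)=1$ for $x\geq2$. Let $Q_\pm=\{\pm z\geq|u(x)|\}$. Over a neighborhood of the origin use the band
\[ x=yz,\qquad |y|\leq1. \]
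It consists of graphs over $Q_\pm\setminus\{0\}$, joined along the segment $I=\{x=z=0,\ |y|\leq1\}$. The contact form restricts to $(1-y^2)\,dz-yz\,dy$. The only singular points are the ends of $I$, where $\kappa=-1$, and the interior of $I$ is a leaf. Extend the two graphs over $Q_\pm$, with boundary on $L$, so that $y=0$ where $|x|\geq2$ or $|z|\geq\frac32$. If the two disks at the crossing have disjoint interiors, this is the local model.

Suppose instead that they are nested, say $D_j\subset D_i$. By the symmetry $(x,y,z)\mapsto(-x,y,-z)$, we may assume that $D_j\cap Q=Q_-$ and that $D_i\cap Q$ is the closure of $Q\setminus Q_+$. We keep the lower graph and fold the upper one back over it, as follows. Choose a smooth family of embedded arcs $\gamma_x(s)=(y(x,s),z(x,s))$, $|x|\leq4$, $0\leq s\leq1$, in the half-strip $y\geq0$, $-3\leq z<3$, such that:
\begin{itemize}
\item $\gamma_x$ starts at $(0,1)$ and meets the line $z=-3$ only at its end, transversely;
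\item $\gamma_x$ meets the line $y=0$ only in an initial upward segment, possibly a point;
\item for $|x|\leq3$, $\gamma_x$ is a fixed arc whose initial segment reaches $(0,2)$;
\item for $|x|$ near $4$, $\gamma_x$ is a graph over $-3\leq z\leq1$.
\end{itemize}
Replace the upper graph by the surface $(x,Cy(x,s),z(x,s))$, with $C$ large. For $|x|\leq2$, however, retain the old graph up to $z=2$ in place of the initial segments up to $z=2$. For large $C$ the result is embedded, and the folded sheet has larger $y$ than the lower graph.

On the new surface the contact form is $(z_x-Cy)\,dx+z_s\,ds$. Since $z(x,0)=1$, we have $|z_x|\leq C_1s$ for some $C_1$. On the compact set $\{z_s=0\}$ we have $y>0$ when $s>0$, and $y_s>0$ when $s=0$. Hence $y\geq C_2s$ there, for some $C_2>0$. So for large $C$ there are no singular points with $s>0$. Those with $s=0$ have $\kappa=z_{xs}/(Cy_s)<1$.

\emph{Completing the surface.} Treat the disks from the innermost outward. Extend the local pieces over the rest of $D_i$ as a graph with boundary on $L$. Take $y_i$ so large over the smaller disks, and over the rectangles contained in $D_i$, that this graph misses everything already built. This agrees with the local models, which are the only places where a smaller disk touches $\bdry D_i$.

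We obtain an embedded surface $S$ with boundary $L$ which satisfies (1) and (3). The segments $I$ cut it into disks. It is oriented, because the strands at each crossing point the same way. The number $-\chi(S)$ is the number of crossings minus the number of disks, which equals $\tb(L)$. The Bennequin inequality $\tb(L)\leq m\leq-\chi(S)$ now shows that $\tb(L)=m$ and that $S$ has genus $g$.

Finally, suppose a leaf has compact closure in the interior of $S$. The closure misses the segments $I$, since these are leaves running to the boundary. So it lies in an open disk, which must contain a singular point by the Poincar\'e--Bendixson theorem. This contradicts (1) and proves (2).
\end{proof}

\begin{lemma}\label{lem:rulings}
Suppose $L=\bdry S$ is Legendrian and $\kappa<1$ at all singular points on $L$. Then $L$ has a standard neighborhood $N$ with meridional rulings, each of which meets $S$ once, transversely.
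\end{lemma}

\begin{proof}
Near $L$ choose coordinates $(x,y,z)\in S^1\times\R^2$ with $\xi=\ker(dz-y\,dx)$ and $L=\{y=z=0\}$. Write $S$ as $(x,\rho\,\nu(x)+O(\rho^2))$, $\rho\geq0$, where $\nu=(\nu_1,\nu_2)$ is a unit vector. Its characteristic foliation is directed by
\[ (\nu_2+O(\rho))\,\bdry_x+\bigl(\rho(\nu_1-\nu_2')+O(\rho^2)\bigr)\,\bdry_\rho. \]
The singular points on $L$ are the zeros of $\nu_2$, and there $\kappa=\nu_1\nu_2'-\nu_2\nu_1'$. Define $\kappa(x)$ for all $x$ by this formula; it is the angular velocity of $\nu$.

For a positive integer $l$, let $1/b_l$ be the mean of $\sin^{2l}s$, so that $b_l=O(\sqrt l)$. Define periodic functions of $s$ by
\[ \hat x'=1-b_l\sin^{2l}s,\qquad \hat y=\cos s,\qquad \hat z=\sin s-\frac{b_l}{2l+1}\sin^{2l+1}s. \]
Then $\hat z'=\hat y\hat x'$. Put $G_A=A\hat x'\hat y^2+\hat z\sin s$. As $l\to\infty$, $G_A$ converges to $A\cos^2s+\sin^2s$, uniformly for bounded $A$. Fix $l$ so that $G_A>0$ for $A=1$, and for $A=1-\kappa(x)$ whenever $\nu_2(x)=0$.

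Since $G_1=\hat y\hat z'-\hat z\hat y'$, the loop $(\hat y,\hat z)$ winds once monotonically about the origin. So for $w>0$ and small $\varepsilon>0$,
\[ (x_0,s)\longmapsto\bigl(x_0+w\hat x(s),\ \varepsilon\hat y(s),\ \varepsilon w\hat z(s)\bigr) \]
is an embedded torus bounding a neighborhood $N$ of $L$. The contact form pulls back to $-\varepsilon\cos s\,dx_0$. Thus $N$ is a standard neighborhood, and the $s$-circles are meridional rulings.

Consider first the cone $S_0=\{(x,\rho\,\nu(x))\}$. Along a ruling, take the angle of $(\hat y,w\hat z)$ minus the angle of $\nu(x)$. Its derivative is a positive multiple of
\[ G_{1-\kappa(x)}(s)-\kappa(x)\,w^2\hat x'\hat z^2. \]
For small $w$ this is positive at all intersections with $S_0$. Otherwise, letting $w\to0$, we find a point $(x,s)$ with $\hat y(s)\nu_2(x)=0$ and $G_{1-\kappa(x)}(s)\leq0$. The case $\nu_2(x)=0$ is excluded by the choice of $l$. In the case $\hat y(s)=0$ we have $G_{1-\kappa(x)}(s)=G_1(s)>0$.

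Fix such a $w$. Each ruling then meets $S_0$ once, transversely. After rescaling $(y,z)$ by $1/\varepsilon$, the surface $S$ converges to $S_0$ in $C^1$ on compact sets as $\varepsilon\to0$. The lemma follows for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairpos}]
Take $L$, $S$ and $N$ from the two lemmas. Let $X$ be the exterior of $N$, and put $S_X=S\cap X$. Choose coordinates on $N$ for which the rulings are the $t$-circles and $\bdry S_X=\{t=0\}$. A contact form for $\xi_{std}$ restricts to a ruled form $\alpha$ on $X$ of degree $1$. A solid torus with two longitudinal dividing curves carries only one tight structure. Hence $\xi(\alpha)$ and $\xi(-\alpha)$ are both tight.

Write $\alpha|_S=\iota_Y\Omega$, with $\Omega$ an area form. By Lemma~\ref{lem:surface}, every orbit of $Y$ leaves the compact set $S_X$. So for any smooth function $u_0$, the equation $Yu=u_0$ can be solved near $S_X$ \cite[Theorem~6.4.1]{DH}. Solve $Yu_1=-\operatorname{div}_\Omega Y$ and $Yu_2=1$. For the appropriate sign,
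\[ \omega=e^{u_1}\alpha|_{S_X}\pm i\,du_2 \]
is a closed complex $1$-form on $S_X$ with $\re\omega\wedge\im\omega>0$.

Choose a Legendrian vector field near $S_X$ which is transverse to $S_X$ and equals $\bdry_t$ on $\bdry X$. In the product neighborhood given by its flow, $\alpha$ is a positive multiple of $\re(e^{i\theta}\omega)$, for a function $\theta$ vanishing on $S_X$. The contact condition says that $\theta$ has positive derivative along the flow, so we may use $\theta$ as a coordinate. After rescaling $\alpha$,
\[ \alpha=\re(e^{i\theta}\omega)\quad\text{on }S_X\times[-2\theta_0,2\theta_0] \]
for some $\theta_0>0$. On $\bdry X$, the field $\bdry_\theta$ is a positive multiple of $\bdry_t$.

Choose $\Theta(\theta)$ with $\Theta'>0$, equal to $\theta$ for $\theta\leq-\theta_0$ and to $\theta+2\pi(k-1)$ for $\theta\geq\theta_0$. Let $\beta$ equal $\re(e^{i\Theta}\omega)$ on this neighborhood and $\alpha$ elsewhere. It is a ruled contact form of degree $k$, nowhere zero on $S_X$.

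It remains to show that $\xi(\pm\beta)$ are tight. Let $b(\theta)\geq0$ be supported in $(-2\theta_0,2\theta_0)$ and positive on $[-\theta_0,\theta_0]$. Let $\eta$ be a $1$-form on $S_X$ with $d\eta>0$. For either sign, put
\[ \alpha_0=\pm\alpha+\varepsilon b\,\eta,\qquad\alpha_1=\pm\beta,\qquad\tau=b\,d\theta. \]
For small $\varepsilon>0$, the form $\alpha_0$ is joined to $\pm\alpha$ through ruled contact forms. Since $\omega$ is closed, $\tau\wedge d\alpha_1=0$ and $\tau\wedge d\alpha_0=\varepsilon b^2\,d\theta\wedge d\eta\geq0$. Where $b$ vanishes so does $b'$, and there $\alpha_0$ and $\alpha_1$ agree to first order. By Lemma~\ref{lem:interp}, $\xi(\pm\beta)$ is isotopic to the tight structure $\xi(\pm\alpha)$. Lemma~\ref{lem:ruled} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonthick}]
Combine Theorem~\ref{thm:pair} with Theorems~\ref{thm:pairfib} and~\ref{thm:pairpos}. Since $m/k$ is not an integer, the solid torus cannot be enlarged to a standard neighborhood of a Legendrian knot.
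\end{proof}

\begin{rmk}\label{rmk:twist}
We sketch a separate check for the positive twist knots; it is not used elsewhere. Fill the exterior of the trefoil's solid torus of slope $1/k$ along the longitude. The result is a torus bundle whose Giroux torsion grows with $k$ (compare \cite{GV}). The twist knots arise from the trefoil by surgery on a Legendrian unknot with $\tb=-1$ lying in a fiber. This surgery can be done so that $S^3$ stays tight, and for large $k$ it misses a torsion layer. If the solid torus now thickened to slope $1$, the longitudinal filling would be a Legendrian surgery on $S^3$, and hence Stein fillable. Giroux torsion forbids this \cite{Ga}.
\end{rmk}

\section{Non-transverse-simplicity}\label{sec:nts}

We keep the notation $e$, $e^\pm$, $n$ and $a$ of Section~\ref{sec:pairs}.

\begin{thm}\label{thm:nts}
Suppose $\K$ has a symmetric pair of slope $e=m/k$. Let $c=p/q\in(a,e^+)$ and $\delta=\max(0,e\bullet c)$. Then conclusion {\rm(1)} of Theorem~\ref{thm:positive} holds, and $\K_{(p,q)}$ is not transversely simple. If $c>e$, then $\K_{(p,q)}$ has a Legendrian representative with $\tb=pq-\delta$ which does not destabilize.
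\end{thm}

\begin{proof}
Reversing both coorientations exchanges the roles of $\xi^+$ and $\xi^-$. We may therefore assume that Lemma~\ref{lem:trapped} holds for $\sigma=+$, and we work in $(S^3,\xi^+)$. Note that $n<c<n+1$, so $q\geq2$.

If $c\leq e$, let $N_0\subset N$ be minimal of slope $c$, and let $L$ be a Legendrian divide on $\bdry N_0$. If $c>e$, let $N_0=N$, and let $L$ be a ruling curve of slope $c$ on $\bdry N_0$. In both cases $N_0$ is reachable, and \eqref{eq:tbr} gives
\[ \tb(L)=pq-\delta,\qquad r(L)=mq-p+\delta. \]
The positive push-off $T$ of $L$ has
\begin{equation}\label{eq:sl}
\slk(T)=pq+p-mq-2\delta.
\end{equation}
The negative push-off has self-linking number $pq-p+mq$. This is the Bennequin bound computed in Lemma~\ref{lem:type}, so it is the maximum for $\K_{(p,q)}$. It exceeds $\slk(T)$ because $c<m$. The key claim is the following.

\begin{claim}\label{claim}
Let $L'$ be a Legendrian knot whose positive push-off is isotopic to $T$. Suppose $L'$ is a curve of slope $c$ on the boundary of a solid torus $N'$. Then $N'$ contains a reachable solid torus of the same slope as $N'$. If $c>e$, this slope is $e$.
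\end{claim}

\begin{proof}
After negative stabilizations and an ambient contact isotopy, we may assume that $L'=S_-^j(L)$ with $j\geq1$. By (F4), we may assume that $L'$ lies on both $\bdry N_0$ and $\bdry N'$. Let $N_0,\dots,N_l=N'$ be as in (F5), with slopes $v_i$.

We show by induction that $N_i$ contains a reachable solid torus $N_i^\circ$ of slope $v_i$. When $c>e$ we also show that $v_i=e$ and that $N_i^\circ$ is non-thickenable. For $i=0$, take $N_0^\circ=N_0$ and use Theorem~\ref{thm:pair}.

\emph{A bypass from the outside.} Here $N_i\subset N_{i+1}$, so $v_{i+1}<n+1$ by Lemma~\ref{lem:trapped}. By (F1) there is a minimal $N_{i+1}^\circ$ of slope $v_{i+1}$ between $N_i^\circ$ and $N_{i+1}$, and it is reachable. If $c>e$, non-thickenability gives $v_{i+1}=e$, and we take $N_{i+1}^\circ=N_i^\circ$.

\emph{A bypass from the inside.} Here $N_{i+1}\subset N_i$. Since $v_i\in(n,n+1)$, (F3) gives $v_{i+1}\geq n$. Use (F1) to choose a minimal $N_{i+1}^\circ\subset N_{i+1}$ of slope $v_{i+1}$, and then a minimal $N''$ of slope $v_i$ with $N_{i+1}^\circ\subset N''\subset N_i$. By Lemma~\ref{lem:many}(1), applied to $N_i^\circ,N''\subset N_i$, the solid torus $N''$ is reachable. So it has type $+$, and so does $N_{i+1}^\circ$ by Lemma~\ref{lem:type}(2).

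Now we use the fact that $L'\subset\bdry N_{i+1}$. If $v_{i+1}\notin\Z$, apply Lemma~\ref{lem:many}(2). If $v_{i+1}\in\Z$, the slope has changed, so $N_{i+1}$ is minimal and \eqref{eq:bound} applies. In either case, comparison with \eqref{eq:sl} gives
\begin{equation}\label{eq:key}
v_{i+1}\bullet c\leq\delta.
\end{equation}
If $c\leq e$, then $\delta=0$. So $v_{i+1}\geq c>a$, and $N_{i+1}^\circ$ is reachable.

Suppose $c>e$. As classes, $c=xe+ye^+$ with integers $x,y\geq1$, and $\delta=y$. Every slope $v<e$ satisfies
\[ v\bullet c=x(v\bullet e)+y(v\bullet e^+)\geq x+y>\delta. \]
Hence \eqref{eq:key} forces $v_{i+1}=e$, and again $N_{i+1}^\circ$ is reachable. Apply Lemma~\ref{lem:many} to $N_i^\circ,N_{i+1}^\circ\subset N_i$. Since $L'\subset\bdry N_i$ and $\delta>0$, part (2) and \eqref{eq:sl} give $d_0=1$. By part (3), a contactomorphism carries $N_{i+1}^\circ$ to $N_i^\circ$, up to isotopy through convex tori. So $N_{i+1}^\circ$ is non-thickenable. This completes the induction.
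\end{proof}

Suppose $T$ is the stabilization of a transverse knot $T'$. Choose a Legendrian approximation $L''$ of $T'$ with $\tb(L'')<pq$. By (F4) it lies on the boundary of a solid torus $N'$, and so does $S_+(L'')$, whose positive push-off is $T$. By Claim~\ref{claim}, $N'$ has a non-integral slope $v$ and contains a minimal solid torus of slope $v$ and type $+$. Moreover $v=e$ if $c>e$. Lemma~\ref{lem:many}(2) now gives
\[ \slk(T)+2=\tb(L'')-r(L'')\leq pq+p-mq-2\delta=\slk(T), \]
which is absurd. So $T$ does not destabilize. In particular, it is not isotopic to the stabilization of a maximal representative that has the same self-linking number. Hence $\K_{(p,q)}$ is not transversely simple.

Finally, let $c>e$ and suppose $L=S_\pm(L'')$. Then $\tb(L'')=pq-\delta+1\leq pq$. By (F4), $L''$ and $L$ can be placed on the boundary of one solid torus. Its slope is $e$ by Claim~\ref{claim}. Then (F4) and \eqref{eq:tbr} give $\tb(L'')\leq pq-\delta$, a contradiction.
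\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:positive} and~\ref{thm:fibered}]
Theorems~\ref{thm:pairpos} and~\ref{thm:pairfib} provide the symmetric pairs, and $e_k\bullet c=kp-mq$. If $m>1$, then $(a,e^+)=J_k$, so Theorem~\ref{thm:nts} applies to all of $J_k$.

If $m=1$, then $J_k=(0,\frac1{k-1})$, and the slopes $c\leq\frac1{k+1}$ remain. For such a slope choose $k'>k$ with $\frac1{k'+1}<c\leq\frac1{k'}$, and apply Theorem~\ref{thm:nts} with $k'$. The conclusion is the required one, since $\delta=0$ for both $k$ and $k'$.

It remains to check that $\overline{\tb}(\K_{(p,q)})\geq pq$ in part (2). By (F1) and \eqref{eq:tbr}, it suffices to find a solid torus representing $\K$ of slope at least $c$. For a positive knot, Lemma~\ref{lem:surface} gives one of slope $m>c$. For a fibered knot, fix one solid torus of positive slope from Theorem~\ref{thm:pairfib}. Its slope exceeds $e_k^+$ for all large $k$, since $e_k^+\to0$.
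\end{proof}

\end{document}
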